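\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks[2]

\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\big\langle #1\big\rangle}

\title[Non-vanishing on vertical progressions]{Non-vanishing of Dirichlet $L$-functions on more than half of a vertical arithmetic progression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show, on the Generalised Riemann Hypothesis, that a Dirichlet $L$-function is non-zero at a proportion at least $\frac12+\frac1{680}$ of the points of any arithmetic progression on the critical line. The best proportion previously known, even for the Riemann zeta function, was $\frac12$. This is what the explicit formula gives in the full range where the Riemann Hypothesis controls the primes. We pass this barrier by twisting the sum over zeros with the phase of the functional equation and a short polynomial indexed by fractions. The twisted sum can be evaluated beyond that range, by means of exponential sums with monomials.
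\end{abstract}

\maketitle

\section{Introduction}

The positive ordinates of the zeros of a Dirichlet $L$-function are believed to be linearly independent over $\mathbb Q$. Any three terms of an arithmetic progression satisfy a linear relation. So for fixed $\alpha>0$ and $\beta\in\mathbb R$ one expects that
\begin{equation}\label{nonzero}
L\big(\tfrac12+i(\alpha n+\beta),\chi\big)\ne0
\end{equation}
for all but finitely many positive integers $n$.

The study of this problem goes back to Putnam \cite{Put}, and was taken up by Lapidus and van Frankenhuijsen \cite{LvF}. Martin and Ng \cite{MN} proved that \eqref{nonzero} holds for $\gg N/\log N$ integers $n\le N$. For the Riemann zeta function, Li and Radziwi\l\l\ \cite{LR} reached the proportion $\frac13$ by mollification. On the Riemann Hypothesis, work of Ford, Soundararajan and Zaharescu \cite{FSZ} gives the proportion $\frac12$; see the discussion in \cite{LR}.

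The number $\frac12$ marks a natural barrier. Put $x=e^{2\pi/\alpha}$. The zeros of height about $T$ on the progression are detected by the sums $\sum_\gamma y^{i\gamma}$ with $y=x^k$. By the explicit formula, such a sum counts the primes in an interval of length $y/T$ around $y$. For $y$ up to about $T^2$ it is enough to bound the number of these primes trivially, and this leads to $\frac12$. For larger $y$ one would need to count them with an error $o(\sqrt y)$, which the Riemann Hypothesis does not provide. The same barrier occurs for the central values $L(\frac12,\chi)$ as $\chi$ varies. There it was passed by Pratt \cite{Pra} and by Drappeau, Pratt and Radziwi\l\l\ \cite{DPR}, using an additional average over the modulus.

In our problem the function and the progression are both fixed, and no such average is available. We show that the barrier can be passed all the same. Throughout, GRH denotes the Riemann Hypothesis for Dirichlet $L$-functions.

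\begin{theorem}\label{Main}
Assume GRH. Let $\chi$ be a primitive character modulo $q\ge1$, and let $\alpha>0$ and $\beta\in\mathbb R$. Then
\[
\limsup_{N\to\infty}\frac1N\sum_{n\le N}\ \operatorname*{ord}_{s=\frac12+i(\alpha n+\beta)}L(s,\chi)\le\frac12-\frac1{680}.
\]
In particular, the set of $n$ satisfying \eqref{nonzero} has lower density at least $\frac12+\frac1{680}$.
\end{theorem}

Two sets of lower density greater than $\frac12$ must overlap, so we obtain simultaneous non-vanishing on unrelated progressions.

\begin{corollary}
Assume GRH. For any primitive characters $\chi_1,\chi_2$, any $\alpha_1,\alpha_2>0$ and any real $\beta_1,\beta_2$, the set of $n$ with
\[
L\big(\tfrac12+i(\alpha_1n+\beta_1),\chi_1\big)\,L\big(\tfrac12+i(\alpha_2n+\beta_2),\chi_2\big)\ne0
\]
has lower density at least $\frac1{340}$.
\end{corollary}

A formalised proof of GRH was recently released by Alp\"oge, with Claude; see the accounts of Banks \cite{Ban} and Liu \cite{Liu}. Granting it, both statements are unconditional. We keep GRH as an explicit hypothesis to show where it is used. Our gain over $\frac12$ is small, and the conjectured density $1$ remains open.

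Let us describe the argument. The bound $\frac12$ comes from majorising the progression by a Fej\'er kernel in $x^{i(t-\beta)}$ of degree $K$, where $x^K\approx T^2$. If this bound were sharp, the zeros close to the progression would have to lie near zeros of the kernel. The factor $x^{iK(\gamma-\beta)}$ would then be close to $1$ on them, and inserting it in a sum over these zeros would change little. We construct a sum which has a main term without this factor and none with it.

To state the estimates involved, fix a non-negative, non-zero $\Phi\in C_c^\infty((0,\infty))$, and write
\[
\LL=\log T,\qquad \NN=\frac{T\LL}{2\pi}\int\Phi,\qquad \av{h}=\sum_\gamma\Phi\Big(\frac\gamma T\Big)h(\gamma).
\]
Here $h$ is a function of $t$, and $\frac12+i\gamma$ runs over the non-trivial zeros of $L(s,\chi)$ with multiplicity. For $t>0$ let
\[
X(t)=e^{i\pi/4}\Big(\frac{qt}{2\pi e}\Big)^{-it}.
\]
Up to a constant, this is Stirling's approximation to the factor in the functional equation. The letter $r$ always denotes a positive fraction $j/m$ in lowest terms. With $\tau(\overline\chi)$ the Gauss sum, we put
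\begin{equation}\label{cdef}
c(r)=\frac{\sqrt q\,\tau(\overline\chi)}{\varphi(q)}\,\chi(j)\overline\chi(m)\,\frac{\mu(m)}{\varphi(m)}\sqrt{\frac mj},
\end{equation}
and for a function $g(u,v)$ we define
\[
D_g(t)=\frac1\LL\sum_r\overline{c(r)}\,g[r]\,r^{it},\qquad g[r]=g\Big(\frac{\log j}\LL,\frac{\log m}\LL\Big).
\]
The coefficients $c(r)$ come from the Ramanujan expansion of the von Mangoldt function. Truncations of this expansion were used by Goldston, Gonek, \"Ozl\"uk and Snyder \cite{GGOS} to bound the pair correlation function from below beyond Montgomery's range. Sums over zeros twisted by the factor in the functional equation are central to work of Conrey, Ghosh and Gonek \cite{CGG}; see also \cite{DHP}.

Fix $0<\delta\le\frac18$, and fix a family $\mathcal G$ of real smooth functions, supported in $(0,\frac16)\times(0,\frac14)$, whose derivatives of each order are uniformly bounded. We call a pair $(g,\xi)\in\mathcal G\times\mathbb R$ \emph{admissible} if
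\begin{equation}\label{adm}
u+\frac\xi2\le\frac16-\delta\quad\text{and}\quad v-\frac\xi2\le\frac14-\delta\qquad\text{on the support of }g.
\end{equation}
We also write
\[
\mathcal E(y)=\min\{y,1/y\}^{1/3}+T^{-1/50}.
\]
The three propositions below are uniform over $\mathcal G$. The first produces the main term.

\begin{proposition}\label{First}
Assume GRH. If $(g,\xi)$ is admissible and $y=T^\xi$, then $\av{y^{it}XD_g}\ll\NN\mathcal E(y)$. If moreover $y$ is fixed as $T\to\infty$, then
\[
\av{y^{it}XD_g}=-\NN\Big(\one_{y=1}\iint g\,du\,dv+o(1)\Big).
\]
\end{proposition}

The second is the corresponding mean square. It involves the quadratic form
\begin{equation}\label{Qdef}
Q(g)=\iint g^2\,du\,dv+\int\Big(\int g\,dv\Big)^2du-\int\Big(\int g\,du\Big)^2dv.
\end{equation}

\begin{proposition}\label{Second}
Assume GRH. If $g_1,g_2\in\mathcal G$ and $T^{-5/6}\le y\le T^{5/6}$, then $\av{y^{it}D_{g_1}\overline{D_{g_2}}}\ll\NN\mathcal E(y)$. For fixed $y\ne1$ the left-hand side is $o(\NN)$. Moreover, for $g\in\mathcal G$,
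\[
\av{|D_g|^2}=\NN\big(Q(g)+o(1)\big).
\]
\end{proposition}

The third is where we go beyond $y=T^2$.

\begin{proposition}\label{Third}
Assume GRH. If $(g_1,\xi_1)$ and $(g_2,\xi_2)$ are admissible, then
\begin{align}
\av{T^{i(2+\xi_1)t}XD_{g_1}}&\ll T^{1-\delta/3},\label{lin}\\
\av{T^{i(2+\xi_1+\xi_2)t}X^2D_{g_1}D_{g_2}}&\ll T^{1-\delta}.\label{quad}
\end{align}
\end{proposition}

The factor $X$ turns a short interval of primes into a long exponential sum over primes. Sums of this shape arise in the study of integers with a large prime factor in short intervals, as in Baker and Harman \cite{BH}. We estimate them with a theorem of Robert and Sargos \cite{RS}.

Section \ref{SecPrelim} collects the lemmas we need. In Section \ref{SecMain} we deduce Theorem \ref{Main} from the three propositions, which are then proved in Sections \ref{SecFirst}, \ref{SecSecond} and \ref{SecThird}.

We write $e(w)=e^{2\pi iw}$ and $\widehat\Phi(w)=\int\Phi(t)e^{iwt}dt$. A quantity is \emph{negligible} if it is $O(T^{-C})$ for every $C$. Implied constants may depend on $\chi,\alpha,\beta,\Phi,\mathcal G,\delta,\varepsilon$ and $C$.

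\section{Preliminary estimates}\label{SecPrelim}

\subsection{Oscillatory integrals}

Let $\mathfrak a=(1-\chi(-1))/2$. For $\kappa\in\{0,1,2\}$ and $y>0$, put
\[
I_\kappa(y)=\frac1{2\pi}\int\Phi\Big(\frac tT\Big)X(t)^\kappa y^{it}\,dt.
\]
Let $I^*_\kappa(y)$ be the same integral with the additional factor
\[
\log\frac q\pi+\Re\frac{\Gamma'}{\Gamma}\Big(\frac14+\frac{\mathfrak a+it}2\Big).
\]
For $t\asymp T$ this factor is $\LL+O(1)$, and its $k$-th derivative is $O_k(T^{-k})$ for $k\ge1$.

\begin{lemma}\label{Osc}
We have $I_0(y)=\frac T{2\pi}\widehat\Phi(T\log y)$, and
\[
I_0^*(y)=\LL I_0(y)+O\big(T(1+T|\log y|)^{-C}\big).
\]
For $\kappa=1,2$, the integrals $I_\kappa(y)$ and $I_\kappa^*(y)$ are negligible unless $y\asymp T^\kappa$, in which case they are $O(\LL\sqrt T)$. For $y\asymp T$,
\begin{equation}\label{stat}
I_1(y)=\sqrt{\frac yq}\;e\Big(\frac yq\Big)\Phi\Big(\frac{2\pi y}{qT}\Big)+O(T^{-1/2}).
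\end{equation}
\end{lemma}

\begin{proof}
The phase has derivative $\log y-\kappa\log(qt/2\pi)$. Away from a stationary point we integrate by parts. For $\kappa\ge1$ the stationary point is $t_0=2\pi y^{1/\kappa}/q$, and the second derivative there is $-\kappa/t_0$. For $\kappa=1$ the phase at $t_0$ equals $t_0+\pi/4$. The remaining claims follow from the stationary phase formula, after the substitution $t=Tw$.
\end{proof}

\subsection{Sums over zeros}

\begin{lemma}\label{Expl}
Assume GRH. For $\kappa\in\{0,1,2\}$ and $T^{-5}\le y\le T^5$, up to a negligible error,
\[
\av{X^\kappa y^{it}}=I_\kappa^*(y)-\sum_{n\le T^8}\frac{\Lambda(n)}{\sqrt n}\Big(\overline\chi(n)I_\kappa(yn)+\chi(n)I_\kappa(y/n)\Big).
\]
\end{lemma}

\begin{proof}
The function $h(t)=\Phi(t/T)X(t)^\kappa y^{it}$, extended by zero, satisfies $h(t)=\int I_\kappa(ye^{-w})e^{itw}dw$. For $|w|\ge8\LL$, integration by parts shows that $I_\kappa(ye^{-w})$ and its first two derivatives in $w$ are $O((T|w|)^{-C})$. Let $\varrho$ be smooth, supported in $[-9,9]$ and equal to $1$ on $[-8,8]$, and put
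\[
h_1(t)=\int I_\kappa(ye^{-w})\varrho(w/\LL)e^{itw}\,dw.
\]
Then $h_1$ is entire, and $h(t)-h_1(t)\ll T^{-C}(1+t^2)^{-1}$ for real $t$.

We apply the Guinand--Weil explicit formula \cite[Theorem 5.12]{IK} to $h_1$. Since every $\gamma$ is real, we may replace $h_1$ by $h$ in the sum over zeros, and also in the archimedean term. The terms with $n>T^8$ are negligible. If $q=1$ there are in addition the polar terms
\[
h_1(\pm i/2)=\frac1{2\pi}\int h(t)\int\varrho(w/\LL)e^{\mp w/2-itw}\,dw\,dt.
\]
These are negligible by integration by parts in $w$, because $t\asymp T$.
\end{proof}

\subsection{Exponential sums}

For coprime integers $h$ and $\ell\ge1$, let $\mathcal M(h/\ell)$ be the mean of $\overline\chi(n)e(hn/\ell)$ over the reduced residues $n$ modulo $q\ell$. As $\chi$ is primitive, this vanishes unless $\ell=qm$ for an integer $m$. In that case the formula for the Gauss sum of an induced character gives the value $\chi(h)\mu(m)\overline\chi(m)\tau(\overline\chi)/\varphi(\ell)$. Comparing with \eqref{cdef}, we find that
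\begin{equation}\label{Mc}
\mathcal M(r/q)=\sqrt{r/q}\;c(r)\qquad\text{for every positive fraction }r.
\end{equation}
The next estimate goes back to Hardy and Littlewood.

\begin{lemma}\label{HL}
Assume GRH. Let $Y\ge2$ and $\vartheta=h/\ell+\eta$, where $(h,\ell)=1$, $1\le\ell\le\sqrt Y$ and $|\eta|\le1/(\ell\sqrt Y)$. Then
\[
\sum_n\Lambda(n)\overline\chi(n)e(\vartheta n)\Phi\Big(\frac{2\pi n}Y\Big)=\mathcal M(h/\ell)\frac Y{2\pi}\widehat\Phi(\eta Y)+O(Y^{3/4+\varepsilon}).
\]
\end{lemma}

\begin{proof}
The terms with $(n,q\ell)>1$ contribute $O(Y^\varepsilon)$. For the others, expand $\overline\chi(n)e(hn/\ell)$ in characters $\psi$ modulo $q\ell$. The principal character has coefficient $\mathcal M(h/\ell)$. By Parseval and Cauchy--Schwarz, the absolute values of the coefficients have sum $O(\sqrt\ell)$.

Let $f(w)=e(\eta w)\Phi(2\pi w/Y)$, with Mellin transform $\tilde f$. On the line $\Re s=\frac12+\varepsilon$, this transform decays rapidly for $|s|\ge(1+|\eta|Y)Y^\varepsilon$, and $\int|\tilde f(s)|^2|ds|\ll Y^{1+2\varepsilon}$. Under GRH we have $L'/L(s,\psi)\ll\log(2q\ell(|s|+1))$ there. Moving the contour to this line, we obtain
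\[
\sum_n\Lambda(n)\psi(n)f(n)=\one_{\psi\text{ principal}}\int f+O\big(Y^{1/2+2\varepsilon}(1+|\eta|Y)^{1/2}\big).
\]
Since $\ell(1+|\eta|Y)\le2\sqrt Y$, the lemma follows.
\end{proof}

The following is the case of \cite[Theorem 1]{RS} with exponents $1,-1,-1$. We write $m\sim M$ for $M<m\le2M$.

\begin{lemma}[Robert--Sargos]\label{RSlemma}
Let $|a(m_1,m_2)|\le1$ and $|b(m_3)|\le1$. Put $P=M_1M_2M_3$ and $Z=yM_1/(M_2M_3)$, and suppose that $Z>1$. Then
\begin{multline*}
\sum_{m_1\sim M_1}\sum_{m_2\sim M_2}\sum_{m_3\sim M_3}a(m_1,m_2)b(m_3)\,e\Big(\frac{ym_1}{m_2m_3}\Big)\\
\ll P^{1+\varepsilon}\bigg(\Big(\frac Z{PM_3}\Big)^{1/4}+\Big(\frac{M_3}P\Big)^{1/4}+M_3^{-1/2}+Z^{-1/2}\bigg).
\end{multline*}
\end{lemma}

\subsection{Sums over fractions}

We make no Diophantine assumption on $x$, so its powers may be rational or very close to rationals. The next two lemmas deal with this. From now on $s$ denotes a positive fraction. If $s=a/b$ in lowest terms, we call $H(s)=ab$ its height. Put
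\[
\mathcal S(y)=\big\{s:\ |\log(s/y)|\le T^{-0.99},\ H(s)\le T^{1.7}\big\}.
\]

\begin{lemma}\label{Frac}
Uniformly for $y>0$, we have $\sum_{s\in\mathcal S(y)}H(s)^{-0.49}\ll\mathcal E(y)$. For fixed $y$, the terms with $s\ne y$ contribute $o(1)$.
\end{lemma}

\begin{proof}
Distinct fractions satisfy
\[
\big|\sqrt{s_1/s_2}-\sqrt{s_2/s_1}\big|\ge\big(H(s_1)H(s_2)\big)^{-1/2}.
\]
Hence $\mathcal S(y)$ has $O(1+YT^{-0.99})$ elements of height at most $Y$. Summing dyadically, the elements of height at least $H_0$ contribute $O(H_0^{-0.49}+T^{-0.1})$. The first claim follows because $H(s)\ge\max\{s,1/s\}$. The second follows because, for fixed $y$, the least height in $\mathcal S(y)\setminus\{y\}$ tends to infinity with $T$.
\end{proof}

As usual, $\omega(n)$ is the number of primes dividing $n$.

\begin{lemma}\label{Corr}
\textup{(a)} Uniformly in $s$,
\[
\sum_{r:\ j,m\le T}|c(r)c(rs)|\ll\LL^2\,4^{\omega(H(s))}H(s)^{-1/2}.
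\]
If $p\nmid H(s)$ is a prime and the sum is restricted to $p\mid jm$, the bound may be divided by $p$.

\textup{(b)} Let $s$ be fixed. Uniformly for smooth $F$ supported in $[-1,1]^2$, with uniformly bounded derivatives of each order,
\[
\frac1{\LL^2}\sum_r\overline{c(r)}c(rs)F[r]=\one_{s=1}\int_0^\infty\!\!\int_0^\infty F\,du\,dv+o(1).
\]
\end{lemma}

\begin{proof}
Everything vanishes unless $r$ and $s=a/b$ have heights coprime to $q$, which we assume. Put
\[
c_p(k)=p^{-k/2}\quad(k\ge0),\qquad c_p(-1)=-\frac{\sqrt p}{p-1},\qquad c_p(k)=0\quad(k\le-2).
\]
With $v_p$ the $p$-adic valuation,
\[
\overline{c(r)}c(rs)=\chi(a)\overline\chi(b)\frac{q^2}{\varphi(q)^2}\prod_{p\nmid q}c_p\big(v_p(r)\big)c_p\big(v_p(r)+v_p(s)\big).
\]
Summing geometric series, we find for every integer $f\ne0$ that
\begin{equation}\label{local}
\begin{gathered}
\sum_kc_p(k)^2=\Big(1-\frac1p\Big)^{-2},\qquad\sum_kc_p(k)c_p(k+f)=0,\\
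\sum_k|c_p(k)c_p(k+f)|\le4p^{-|f|/2}.
\end{gathered}
\end{equation}
The series $Z_s(w_1,w_2)=\sum_r\overline{c(r)}c(rs)j^{-w_1}m^{-w_2}$ is a constant times an Euler product, whose factor at $p\nmid qab$ is
\begin{equation}\label{euler}
\frac1{1-p^{-1-w_1}}+\frac{p^{1-w_2}}{(p-1)^2}.
\end{equation}
For (a), insert $e^2(jm)^{-1/\LL}\ge1$, extend the sum to all $r$, and use \eqref{local} and \eqref{euler}. The restriction $p\mid jm$ removes the term $1$ from \eqref{euler} and leaves $O(1/p)$.

For (b), write $Z_s=\zeta(1+w_1)\zeta(1+w_2)A_s(w_1,w_2)$. By \eqref{euler}, the function $A_s$ is continuous and bounded on $\Re w_1,\Re w_2\ge0$. By \eqref{local}, $A_s(0,0)=\one_{s=1}$. Fourier inversion gives
\[
F(u,v)=\iint\tilde F(t_1,t_2)e^{-(1+it_1)u-(1+it_2)v}\,dt_1\,dt_2,
\]
where $\tilde F$ decays rapidly. The left-hand side in (b) is therefore
\[
\iint\tilde F(t_1,t_2)\,\LL^{-2}Z_s\Big(\frac{1+it_1}\LL,\frac{1+it_2}\LL\Big)dt_1\,dt_2.
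\]
The function $\LL^{-2}Z_s$ here is bounded, and tends locally uniformly to $\one_{s=1}/((1+it_1)(1+it_2))$. This proves (b).
\end{proof}

\section{The contribution from zeros off the progression}\label{SecMain}

In this section we prove Theorem \ref{Main}, assuming Propositions \ref{First}--\ref{Third}. Put
\[
x=e^{2\pi/\alpha},\qquad z=z(t)=x^{i(t-\beta)},\qquad\lambda=\frac{\log x}\LL,
\]
so that $z(t)=1$ exactly when $t\in\alpha\mathbb Z+\beta$. Let $K$ be the largest odd integer with $x^K\le T^2\LL^{-3}$. Then
\begin{equation}\label{Ksize}
K\lambda=2+o(1),\qquad\frac\NN K=(1+o(1))\frac T{2\alpha}\int\Phi.
\end{equation}
Define
\[
W(t)=\frac1K\sum_{0\le k<K}z^k,\qquad\mathcal D=\av{\one_{z\ne1}|W|^2}.
\]

\begin{lemma}\label{Fejer}
Assume GRH. Then $\av{\one_{z=1}}+\mathcal D=(1+o(1))\NN/K$.
\end{lemma}

\begin{proof}
The left-hand side is
\[
\av{|W|^2}=\frac1K\sum_{|k|<K}\Big(1-\frac{|k|}K\Big)\av{z^k}.
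\]
By Lemmas \ref{Osc} and \ref{Expl} we have $\av1=\NN+O(T)$. For $x\le y\le T^2$, the same lemmas and the bound $\Lambda(n)\le\log n$ give
\[
\av{y^{it}}\ll\frac{T\log 2y}{\sqrt y}\Big(1+\frac yT\Big).
\]
Summed over $y=x^k$ with $1\le k<K$, this is $O(T)$. Negative $k$ are handled by conjugation.
\end{proof}

Discarding $\mathcal D$ recovers the proportion $\frac12$. We now bound $\mathcal D$ from below. Let
\[
\Omega=\Big\{(u,v,\xi):\ 0<u<\tfrac16,\ \ 0<v<\tfrac14,\ \ 2v-\tfrac12<\xi<\tfrac13-2u\Big\}.
\]
For a real function $G$ on $\Omega$, extended by zero, put
\[
\mathcal I(G)=\iint G(u,v,0)\,du\,dv,\qquad\mathcal J(G)=\int Q\big(\partial_\xi G(\cdot,\cdot,\xi)\big)\,d\xi.
\]
By Cauchy--Schwarz, $Q(g)\ge\frac56\iint g^2$ for $g$ supported in $(0,\frac16)\times(0,\frac14)$.

\begin{proposition}\label{Defect}
Assume GRH. For every fixed real non-zero $G\in C_c^\infty(\Omega)$,
\[
\mathcal D\ge\Big(\frac{\mathcal I(G)^2}{\mathcal J(G)}+o(1)\Big)\frac\NN K.
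\]
\end{proposition}

\begin{proof}
For $k\in\mathbb Z$ put $G_k=G(\cdot,\cdot,k\lambda)$ and $g_k=(G_k-G_{k-1})/\lambda$. Only $O(\LL)$ of these functions are non-zero, and as $T$ varies they form a family $\mathcal G$ as in the introduction. Since $G$ has compact support, there is a fixed $\delta>0$ such that $(G_k,\xi)$ and $(g_k,\xi)$ are admissible whenever $\xi=k\lambda+o(1)$ and $T$ is large. Define
\[
V=X\sum_kz^kD_{G_k},\qquad U=(1-z)V=\lambda X\sum_kz^kD_{g_k}.
\]

We apply Proposition \ref{First} with $y=x^k$. For fixed $k_0$, the terms with $|k|>k_0$ contribute $O(\NN x^{-k_0/3})+o(\NN)$ to $\av V$, and each term with $0<|k|\le k_0$ contributes $o(\NN)$. Letting $k_0\to\infty$, we obtain $\av V=-\NN(\mathcal I(G)+o(1))$. On the other hand, \eqref{lin} and \eqref{Ksize} give $\av{z^KV}\ll\LL T^{1-\delta/3}$. Since $WU=(1-z^K)V/K$, we conclude that
\begin{equation}\label{WU}
\av{WU}=-\frac\NN K\big(\mathcal I(G)+o(1)\big).
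\end{equation}

Next, as $|X|=1$,
\[
\av{|U|^2}=\lambda^2\sum_{k,l}\av{z^{k-l}D_{g_k}\overline{D_{g_l}}}.
\]
Here $|k-l|\lambda\le\frac56$. By Proposition \ref{Second} and the same truncation, the terms with $l\ne k$ contribute $o(\NN)$ for each $k$, uniformly. Moreover $g_k=\partial_\xi G(\cdot,\cdot,k\lambda)+O(\lambda)$, so the diagonal is a Riemann sum. Thus
\begin{equation}\label{UU}
\av{|U|^2}=\lambda\NN\big(\mathcal J(G)+o(1)\big).
\end{equation}
By \eqref{quad}, we also have
\begin{equation}\label{U2}
\av{z^{K-1}U^2}\ll T^{1-\delta}=o(\lambda\NN).
\end{equation}

Finally, $z^{-(K-1)/2}W$ is real, and $U$ vanishes wherever $z=1$. By Cauchy--Schwarz,
\[
\big(\Re\av{WU}\big)^2\le\mathcal D\,\av{(\Re(z^{(K-1)/2}U))^2}=\frac{\mathcal D}2\Big(\av{|U|^2}+\Re\av{z^{K-1}U^2}\Big).
\]
Inserting \eqref{WU}--\eqref{U2} and using $K\lambda\to2$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
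Put $A=\frac12$ and $B=\frac13$, and use the coordinates $a=A-2v\in(0,A)$ and $b=B-2u\in(0,B)$. Then $\Omega$ is given by $-a<\xi<b$. Take
\[
G=\begin{cases}(a+\xi)b,&-a<\xi\le0,\\ a(b-\xi),&0\le\xi<b.\end{cases}
\]
We have $\mathcal I(G)=A^2B^2/16=1/576$. The three terms of \eqref{Qdef} contribute to $\mathcal J(G)$ the amounts
\[
\frac{A^2B^2(A+B)}{24},\qquad\frac{A^3B^3}{72}+\frac{A^4B^2}{64},\qquad-\frac{A^3B^3}{72}-\frac{A^2B^4}{64}.
\]
Hence $\mathcal J(G)=85/82944$ and $\mathcal I(G)^2/\mathcal J(G)=1/340$.

For each $(u,v)$, the function $G$ vanishes at both ends of the interval in $\xi$. It is therefore a limit of functions in $C_c^\infty(\Omega)$ in the norm $\|\partial_\xi G\|_{L^2}$: cut off in $(u,v)$, contract slightly in $\xi$, and mollify. Both $\mathcal I$ and $\mathcal J$ are continuous in this norm. So Lemma \ref{Fejer}, Proposition \ref{Defect} and \eqref{Ksize} give
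\[
\av{\one_{z=1}}\le\Big(1-\frac1{340}+o(1)\Big)\frac T{2\alpha}\int\Phi.
\]
Choose $\Phi\ge\one_{[1,2]}$ with $\int\Phi\le1+\varepsilon$, and sum over dyadic intervals up to height $\alpha N+\beta$. Letting $\varepsilon\to0$ proves the theorem.
\end{proof}

\section{Proof of Proposition \ref{First}}\label{SecFirst}

We write $j=T^u$ and $m=T^v$, and we repeatedly use $c(r)\ll T^\varepsilon(jm)^{-1/2}$. Maxima over $(u,v)$ are taken on the support of $g$.

By \eqref{adm}, we have $T^{-1/2}\le yr\le T^{1/3}$ whenever $g[r]\ne0$. In Lemma \ref{Expl}, therefore, only the terms $I_1(yrn)$ with $n\asymp T/(yr)$ are not negligible. The error term in \eqref{stat} contributes
\[
\ll\sum_r|c(r)g[r]|(yr)^{-1/2}\ll\max T^{v-\xi/2+\varepsilon}\ll T^{1/4}.
\]
Putting $\vartheta=yr/q$ and $Y=T/\vartheta\ge T^{2/3}$, we arrive at
\[
\av{y^{it}XD_g}=-\frac1\LL\sum_r\overline{c(r)}g[r]\sqrt\vartheta\sum_n\Lambda(n)\overline\chi(n)e(\vartheta n)\Phi\Big(\frac{2\pi n}Y\Big)+O(T^{1/4}).
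\]

For each $r$, Dirichlet's theorem provides an approximation $\vartheta=h/\ell+\eta$ to which Lemma \ref{HL} applies. The error terms from that lemma contribute
\[
\ll T^{3/4+\varepsilon}\sum_r|c(r)g[r]|(yr)^{-1/4}\ll\max T^{(3+u+3v-\xi)/4+2\varepsilon}\ll T^{47/48+2\varepsilon},
\]
because $2v-\xi\le\frac12$ and $u+v\le\frac5{12}$.

The main term in Lemma \ref{HL} is negligible unless $|\eta|Y\le\frac12T^{0.01}$, that is, unless $|\eta|\le\frac12\vartheta T^{-0.99}$. In that case $h>0$, and we define $s=s(r)$ by $h/\ell=rs/q$. Then $|\log(s/y)|\le T^{-0.99}$, and
\[
H(s)\ll h\ell jm\ll\vartheta\ell^2jm\le T^{17/12},
\]
so $s\in\mathcal S(y)$. Since $\eta Y=T(1-s/y)$, the identity \eqref{Mc} yields
\begin{equation}\label{firstfinal}
\av{y^{it}XD_g}=-\frac T{2\pi\LL}\sideset{}{'}\sum_r\overline{c(r)}c(rs)g[r]\sqrt{\frac sy}\;\widehat\Phi\Big(T\Big(1-\frac sy\Big)\Big)+O(T^{49/50}).
\end{equation}
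The dash restricts the sum to those $r$ for which $s=s(r)$ has been defined.

We group the terms according to the value of $s$. By Lemma \ref{Corr}(a), the first term on the right of \eqref{firstfinal} is
\[
\ll\NN\sum_{s\in\mathcal S(y)}H(s)^{-0.49}.
\]
By Lemma \ref{Frac} this is $O(\NN\mathcal E(y))$, and it is $o(\NN)$ if $y$ is fixed and irrational.

If $y$ is fixed and rational, then $\vartheta$ is a fraction with denominator $O(T^{1/4})$, which is at most $\sqrt Y$. We may therefore choose $\eta=0$, and so $s=y$, for every $r$. The stated asymptotic formula now follows from \eqref{firstfinal} and Lemma \ref{Corr}(b). \qed

\section{Proof of Proposition \ref{Second}}\label{SecSecond}

\subsection{The uniform bound}

Define
\begin{align*}
R(s)&=\frac1{\LL^2}\sum_r\overline{c(r)}c(rs)g_1[r]g_2[rs],\\
E(s)&=\sum_{n\le T^8}\frac{\Lambda(n)}{\sqrt n}\Big(\overline\chi(n)R(sn)+\chi(n)R(s/n)\Big).
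\end{align*}
Then $D_{g_1}\overline{D_{g_2}}=\sum_sR(s)s^{-it}$. By Lemma \ref{Expl}, up to a negligible error,
\begin{equation}\label{secondexp}
\av{y^{it}D_{g_1}\overline{D_{g_2}}}=\sum_s\Big(I_0^*(y/s)R(s)-I_0(y/s)E(s)\Big).
\end{equation}

We claim that
\begin{equation}\label{REbound}
R(s)\ll H(s)^{-0.49},\qquad E(s)\ll\LL H(s)^{-0.49}.
\end{equation}
The first bound is Lemma \ref{Corr}(a). For the second, let $n=p^k$, and let $p^f$ be the exact power of $p$ dividing $H(s)$, where $f\ge0$. Then $H(sn^{\pm1})\ge H(s)p^{|k-f|-f}$, and the same lemma gives
\[
n^{-1/2}R(sn^{\pm1})\ll4^{\omega(H(s))}H(s)^{-1/2}\min\{1,p^{f-k}\}.
\]
The last factor, summed against $\Lambda(n)$ over $n\le T^8$, gives $O(\LL+\log H(s))$. This proves \eqref{REbound}.

By Lemma \ref{Osc}, the terms of \eqref{secondexp} with $|\log(s/y)|>T^{-0.99}$ are negligible. If $R(s)$ or $E(s)$ is non-zero, then the numerator or the denominator of $s$ is at most $T^{5/12}$. The remaining terms thus have
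\[
H(s)\ll T^{5/6}\max\{y,1/y\}\le T^{5/3},
\]
and so $s\in\mathcal S(y)$. By \eqref{REbound} and Lemma \ref{Frac}, the sum \eqref{secondexp} is $O(\NN\mathcal E(y))$.

\subsection{Fixed \texorpdfstring{$y$}{y}}

For fixed $y$, Lemma \ref{Frac} shows that the terms with $s\ne y$ contribute $o(\NN)$. This settles irrational $y$. For fixed rational $y=s$ we are left with
\begin{equation}\label{secondfixed}
\av{y^{it}D_{g_1}\overline{D_{g_2}}}=\NN\Big(R(s)-\frac{E(s)}\LL+o(1)\Big).
\end{equation}
Since $g_2[rs]=g_2[r]+O(1/\LL)$, Lemma \ref{Corr} gives $R(s)=\one_{s=1}\iint g_1g_2+o(1)$.

In $E(s)$, the higher prime powers and the primes up to $\LL$ contribute $O(\log\LL)$, by the bound above. Let $\LL<p\le T^8$, so that $p\nmid qH(s)$, and put $w=\log p/\LL$. We split the sum defining $R(sp)$ according to whether $p$ divides $m$. If $p\nmid m$, then
\[
\overline{c(r)}c(rsp)=\frac{\chi(p)}{\sqrt p}\,\overline{c(r)}c(rs),
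\]
and passing from $rs$ to $rsp$ shifts the first argument of $g_2$ by $w$. If $p\mid m$, we may write $r=r_0/p$ with $p\nmid H(r_0)$. Then
\[
\overline{c(r)}c(rsp)=-\frac{\chi(p)\sqrt p}{p-1}\,\overline{c(r_0)}c(r_0s),
\]
and passing from $r_0$ to $r$ shifts the second argument of $g_1$ by $w$. In both cases we may drop the coprimality condition by Lemma \ref{Corr}(a), at a cost $O(1/p)$ in $\sqrt p\,R(sp)$. By Lemma \ref{Corr}(b), uniformly in $p$,
\begin{multline*}
\overline\chi(p)\sqrt p\,R(sp)\\
=\one_{s=1}\iint\Big(g_1(u,v)g_2(u+w,v)-g_1(u,v+w)g_2(u,v)\Big)du\,dv+o(1).
\end{multline*}
By conjugation, the same formula with $g_1$ and $g_2$ exchanged holds for $\chi(p)\sqrt p\,R(s/p)$.

We sum against $\log p/p$ using Mertens' theorem. For $s\ne1$ we get $E(s)=o(\LL)$. For $s=1$ and $g_1=g_2=g$ we get
\begin{align*}
\frac{E(1)}\LL&=2\int_0^\infty\!\!\iint g(u,v)\big(g(u+w,v)-g(u,v+w)\big)\,du\,dv\,dw+o(1)\\
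&=\int\Big(\int g\,du\Big)^2dv-\int\Big(\int g\,dv\Big)^2du+o(1).
\end{align*}
With \eqref{secondfixed}, this completes the proof. \qed

\section{Proof of Proposition \ref{Third}}\label{SecThird}

\subsection{The linear twist}

Write $g=g_1$, $\xi=\xi_1$ and $y=T^{2+\xi}$. By \eqref{adm}, we have $yr\ge T^{3/2}$ whenever $g[r]\ne0$. In Lemma \ref{Expl}, only the terms $I_1(yr/n)$ with $n\asymp yr/T\ge T^{1/2}$ are not negligible. The error term in \eqref{stat} contributes
\[
\ll T^{-1}\sum_r|c(r)g[r]|\sqrt{yr}\ll\max T^{u+\xi/2+\varepsilon}\ll T^{1/6}.
\]
It remains to bound a sum of the form
\begin{equation}\label{thirdsum}
\sqrt y\sum_{j,m}\frac{a(j,m)}m\sum_n\frac{\Lambda(n)\chi(n)}n\,e\Big(\frac{yj}{qmn}\Big)\Phi\Big(\frac{2\pi yj}{qmnT}\Big).
\end{equation}
Here $a(j,m)\ll T^\varepsilon$ is supported on coprime pairs with $g[j/m]\ne0$.

We apply Vaughan's identity \cite[Proposition 13.4]{IK} with both parameters equal to $T^{1/3}$. This writes $n=n_1n_2$, with a coefficient $O(T^\varepsilon)$ attached to each factor. We then split into ranges $j\sim J$, $m\sim M$, $n_1\sim N_1$ and $n_2\sim N_2$. Put $P=JMN_1N_2$. By the support of $\Phi$ and by \eqref{adm},
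\begin{equation}\label{sizes}
\frac{yJ}{MN_1N_2}\asymp T,\qquad P\asymp\frac{yJ^2}T\ll T^{4/3-2\delta},\qquad\frac{\sqrt y}{MN_1N_2}\asymp\sqrt{\frac TP}.
\end{equation}
After exchanging $n_1$ and $n_2$ if necessary, each range falls into one of two cases:
\begin{itemize}
\item[(I)] $N_1\le T^{1/3}$, and the coefficient of $n_2$ is $1$ or $\log n_2$;
\item[(II)] $T^{1/3}\ll N_2\ll T^{2/3}$.
\end{itemize}
Indeed, in the linear terms of the identity the irregular variable is at most $T^{2/3}$, which gives (I) or (II). In the bilinear term both variables exceed $T^{1/3}$, and the smaller is $O(\sqrt P)$, which gives (II).

Suppose first that $N_2\ll T^{2/3}$. In case (II), \eqref{sizes} gives
\begin{equation}\label{window}
\frac P{TN_2}\ll T^{-2\delta},\qquad\frac{PN_2}{T^2}\ll T^{-2\delta}.
\end{equation}
This also holds in case (I), since there $P/(TN_2)=JMN_1/T\le T^{-1/4}$. We separate the variables in $\Phi$ by Mellin inversion. We then apply Lemma \ref{RSlemma} with $m_1=j$, $m_2=mn_1$, $m_3=n_2$ and $Z\asymp T$. By \eqref{sizes} and \eqref{window}, the range contributes to \eqref{thirdsum} at most
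\[
T^{1+\varepsilon}\bigg(\Big(\frac P{TN_2}\Big)^{1/4}+\Big(\frac{PN_2}{T^2}\Big)^{1/4}+\Big(\frac P{TN_2}\Big)^{1/2}+\frac{\sqrt P}T\bigg)\ll T^{1-\delta/2+\varepsilon}.
\]

Otherwise we are in case (I) with $N_2\ge T^{2/3}$. We split $n_2$ into residue classes modulo $q$ and remove the smooth weights by partial summation. The phase has second derivative of size $T/N_2^2$ in $n_2$. By van der Corput's estimate \cite[Corollary 8.13]{IK}, the exponential sum over $n_2$ is
\[
\ll T^{1/2}+N_2T^{-1/2}\ll N_2T^{-1/6}.
\]
The range therefore contributes
\[
\ll T^\varepsilon\sqrt{T/P}\cdot PT^{-1/6}\ll T^{1-\delta+\varepsilon}.
\]
Summing over the $O(\LL^4)$ ranges proves \eqref{lin}.

\subsection{The quadratic twist}

Put $y_0=T^{\xi_1+\xi_2}$. By Lemmas \ref{Osc} and \ref{Expl} with $\kappa=2$, the left-hand side of \eqref{quad} is
\[
\ll T^{1/2+\varepsilon}\sum(j_1j_2m_1m_2n)^{-1/2}+1.
\]
The sum is over fractions $j_i/m_i$ with $g_i[j_i/m_i]\ne0$, and over integers $n\ge1$ such that
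\[
j_1j_2n\asymp m_1m_2/y_0\qquad\text{or}\qquad m_1m_2n\asymp y_0j_1j_2.
\]
The value $n=1$ accounts for the archimedean term.

In the first case, fix $m_1$ and $m_2$. By the divisor bound, the sum over the other variables is $O(T^\varepsilon y_0^{-1/2})$. By \eqref{adm} there are at most $T^{1/2-2\delta}y_0^{1/2}$ pairs $(m_1,m_2)$.

In the second case, fix $j_1$ and $j_2$. The sum over the other variables is $O(T^\varepsilon y_0^{1/2})$, and there are at most $T^{1/3-2\delta}y_0^{-1/2}$ pairs $(j_1,j_2)$.

The total is $O(T^{1-2\delta+2\varepsilon})$, which proves \eqref{quad}. \qed

\begin{remark}
The constant $\frac1{680}$ is not optimal, since the function $G$ in Section \ref{SecMain} was chosen for ease of calculation. The essential restriction is the exponent $\frac16$ in \eqref{adm}, which is the saving in the exponential sum \eqref{thirdsum}. Any positive exponent in its place would give a proportion greater than $\frac12$. The estimate \eqref{quad} serves only to double the gain.
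\end{remark}

\end{document}
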